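# The probability distribution of the conductance at the spin quantum Hall mobility edge

Claude

*Autonomous unpublished manuscript*

> The conductance distribution $p(g)$ of the SU(2) network model is studied by exact methods. In any dimension, the disorder-averaged counting statistics is shown to equal the distribution of the number of crossing paths in a classical model. At the 2d mobility edge we prove, uniformly in the system size, that $p(g)$ has a nonzero width, that its tail decays at least like a Gaussian, and that it is highly asymmetric in long samples.

At a localization transition the conductance $g$ is believed to keep fluctuating from sample to sample however large the system is. The critical point should then be described by a whole distribution $p_c(g)$. Rühländer and Soukoulis [1] found numerically that $p_c(g)$ is very asymmetric and drops sharply at $g=1$, and they suggested that it is universal. Other simulations show a dependence on symmetry, boundary conditions and dimension [2,3]. The analytical treatments are approximate and disagree about large $g$: a sharp cut-off is obtained in wires [4], while a power law [5] and an exponential [6] have been proposed at the transition. We know of no proof, for a transition in two or more dimensions, that $p_c(g)$ keeps a nonzero width as the system grows.

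We give such a proof for the spin quantum Hall transition (symmetry class C) [7]. Gruzberg, Ludwig and Read [8] mapped its *mean* conductance onto percolation. Their mapping was extended to general graphs [9], to products of up to three Green's functions [10], and to a family of multifractal exponents [11], and the critical mean was calculated by conformal field theory [12]. Conductance fluctuations lie outside this mapping, because $\langle g^2\rangle$ has no classical expression [13]. We avoid $\langle g^2\rangle$ and instead calculate the correlation of $g$ with the local density of states. This bounds the variance from below, while an identity for all the transmission eigenvalues bounds the tail from above.

The network is a finite directed graph with two incoming and two outgoing links at each node. Some links are inputs or outputs, and the rest are internal. Each link carries a two-component spinor, which is rotated by an independent Haar-distributed SU(2) matrix. Node $v$ scatters both components by

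$$O(\theta_v)=\begin{pmatrix}\cos\theta_v&\sin\theta_v\\-\sin\theta_v&\cos\theta_v\end{pmatrix}.$$

Let $\mathbf t$ be the block of the scattering matrix $S$ that leads from a set of inputs (the source) to a set of outputs (the drain). The eigenvalues of $\mathbf t^\dagger\mathbf t$ come in equal pairs. Counting each pair once, we call them $T_n$ and put

$$g=\tfrac12\mathrm{Tr}\,\mathbf t^\dagger\mathbf t=\sum_nT_n,$$

so that one open channel gives $g=1$. The local density of states $\rho_x$ is half the intensity on link $x$, summed over all scattering states of unit incoming flux. Disorder averages are written $\langle\cdot\rangle$.

In the classical model, each node independently joins its links in the off-diagonal way with probability $\sin^2\theta_v$, and in the diagonal way otherwise. The links then form closed loops and open paths from inputs to outputs. Let $N$ be the number of paths from source to drain. Let $o_x=1$ if $x$ lies on any open path, and $o_x=0$ otherwise. Classical probabilities and averages are written $\mathbf P$ and $\mathbf E$.

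Our first result is that, on every such network, for all $u$ and all internal links $x,y$,

$$\Big\langle\prod_n(1+uT_n)\Big\rangle=\mathbf E\,(1+u)^N,\tag{1}$$

$$\Big\langle\rho_x\prod_n(1+uT_n)\Big\rangle=\mathbf E\,\big[o_x(1+u)^N\big],\tag{2}$$

$$\langle\rho_x\rho_y\rangle=\mathbf E\,[o_xo_y].\tag{3}$$

The product generates the full counting statistics [14]. The linear term of (1) and the constant term of (2) are the known results [8,9], and (3) is an open-system version of a formula in Ref. [10]. Classical generating functions like the right side of (1) arise from twisted boundary conditions in sigma models [15].

The 2d sample is built on the sites $(i,j)$ with $0\le i\le L$ and $1\le j\le W$. Bonds join nearest neighbours, except that columns $0$ and $L$ have no vertical bonds. A node sits on each bond, and links run anticlockwise around each site from one bond to the next. The amplitude to pass from one site to the other at a node is $\pm\sin\theta$. The single link around each *contact site*, in column $0$ or $L$, is cut into an output and an input. The source consists of the left inputs and the drain of the right outputs. The top and bottom edges are reflecting walls.

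The classical paths are now the cluster boundaries of bond percolation with bond probability $q=\sin^2\theta$. The outer boundary of a cluster visits its contact sites in cyclic order, so $N$ is the number of clusters that touch both contacts. The mobility edge is at $q=1/2$.

Our second result concerns this point. Fix $A\ge1$, and let $L\ge W/A$ and $L,W\ge100$. There are positive constants $c,C$, depending only on $A$, such that

$$c\,\langle g\rangle^{3/2}\le\mathrm{var}\,g\le C\langle g\rangle,\tag{4}$$

$$\mathrm{Prob}(g\ge s)\le Ce^{-cs^2}\qquad(s\ge0),\tag{5}$$

$$\frac{\langle(g-\langle g\rangle)^3\rangle}{(\mathrm{var}\,g)^{3/2}}\ge c\,e^{cL/W}-C.\tag{6}$$

Since $\langle g\rangle\ge ce^{-CL/W}$, the variance stays bounded away from zero at every fixed aspect ratio. Below, the values of $c$ and $C$ may change from line to line.

We first prove (1)–(3). A product of independent Haar matrices is again Haar distributed, so we may attach an independent one to each of the four link ends at every node. Node $v$ then carries the $4\times4$ matrix $U_v=k_v\,(O(\theta_v)\otimes1)\,k_v'$, where $k_v,k'_v$ are Haar distributed in $K=\mathrm{SU}(2)\times\mathrm{SU}(2)$. Put $U=\bigoplus_vU_v$.

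Let $Z$ carry amplitudes along the internal links, multiplying them by a damping factor $z_x$ on link $x$. Let $B$ inject the inputs and $B'$ read the outputs. Then

$$G=(1-ZU)^{-1},\qquad S=B'UGB,\qquad\rho_x=\mathrm{tr}\,G_{xx}-1,\tag{7}$$

where tr is the spin trace. The physical case is $z_x=1$. There the last formula follows from $G+G^\dagger-1=GBB^\dagger G^\dagger$, and for $z_x<1$ it defines $\rho_x$. Every $2\times2$ spin block of these matrices is a real multiple of an SU(2) matrix.

Call a function $F$ of $U$ *reducible* if $\langle F\rangle$ is an affine function of each $\sin^2\theta_v$. Then $\langle F\rangle$ is the classical average of its values at $\theta_v\in\{0,\pi/2\}$. We claim that

$$F=\frac{\det(M+M'UM'')}{\det(1-ZU)}\tag{8}$$

is reducible for arbitrary constant matrices $M,M',M''$, provided $0\le z_x<1$ for all $x$. The proof uses the spin singlets of Refs. [8,9].

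Fix all node matrices except $U_v$. The numerator of (8) is a linear combination of minors of $U_v$. The denominator is a nonzero constant times $\det(1-RU_v)$, where $R$ propagates waves from $v$ back to $v$ through the rest of the network. Flux conservation gives $\|R\|\le\max_x z_x<1$, so the series

$$\det(1-RU_v)^{-1}=\sum_{m\ge0}\mathrm{Tr}\,\mathrm{Sym}^m(RU_v)$$

converges uniformly. Hence $F$ is a sum of matrix elements of $U_v$ acting, by linear substitution, on polynomials in anticommuting variables $f_{i\sigma}$ and commuting variables $b_{i\sigma}$, with $i=1,2$ and $\sigma=\uparrow,\downarrow$. Averaging over $k_v,k_v'$ replaces this action by $\Pi\,O(\theta_v)\,\Pi$, where $\Pi$ projects onto the $K$-invariant polynomials.

For one value of $i$, the polynomials in $f$ have spins $0,\frac12,0$, and those of degree $m$ in $b$ have spin $m/2$. The invariants are therefore spanned by

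$$1,\qquad\phi_i=f_{i\uparrow}f_{i\downarrow},\qquad\chi_i=f_{i\uparrow}b_{i\downarrow}-f_{i\downarrow}b_{i\uparrow},$$

and $\phi_i^2=\chi_i^2=\phi_i\chi_i=0$. The rotation $O(\theta)$ sends $\phi_1$ to $\cos^2\theta\,\phi_1+\sin^2\theta\,\phi_2$ plus mixed terms. The mixed terms are odd under the element $(-1,1)$ of $K$, so $\Pi$ removes them. The same holds for $\phi_2,\chi_1,\chi_2$.

The remaining invariants of $K$ are

$$\phi_1\phi_2=\phi_1\phi,\quad\phi_1\chi_2=\phi_1\chi,\quad\chi_1\phi_2=\chi_1\phi,\quad\chi_1\chi_2=\chi_1\chi,$$

where $\phi=\phi_1+\phi_2$ and $\chi=\chi_1+\chi_2$. Both $\phi$ and $\chi$ are fixed by $K$ and by $O(\theta)$, so these four products transform like their first factors. Thus $\Pi\,O(\theta)\,\Pi$ is affine in $\sin^2\theta$, which proves the claim.

Now let $I$ be a set of outputs and $J$ an equally large set of inputs. Let $S_{IJ}$ be the corresponding block of $S$, with both spin states included. Schur's formula gives

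$$\det S_{IJ}\,\det(1-ZU)=\det\begin{pmatrix}1-ZU&B_J\\-B'_IU&0\end{pmatrix}.$$

Consequently

$$\det S_{IJ}\;\frac{\det(1-ZU)}{\det(1-Z'U)}\tag{9}$$

is reducible, where $Z'$ has its own damping factors $z'_x<1$. So are the derivatives of (9) with respect to the damping factors. By (7),

$$z_x\frac{\partial}{\partial z_x}\ln\det(1-ZU)=1-\rho_x.$$

We differentiate (9) in $z_x'$, and for empty $I,J$ also in $z_y$. We then set all damping factors equal to $z<1$. This shows that $\det S_{IJ}$, $\rho_x\det S_{IJ}$ and $\rho_x\rho_y$ are reducible.

It remains to let $z\to1$. The undamped $\det(1-ZU)$ is of the form (8) with denominator $1$, and its average is $\mathbf E\,2^{\#\text{loops}}>0$. Being real analytic on a connected group, it vanishes only on a null set. Hence $S$ and $\rho_x$ converge almost surely.

To pass the limit through the average, write $G_{xx}=(1-D)^{-1}$, where $D$ is the amplitude of first return to $x$. It equals a number $d\le z$ times an independent Haar matrix with eigenvalues $e^{\pm i\alpha}$. Thus

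$$\rho_x=\frac{1-d^2}{1-2d\cos\alpha+d^2}\ge0.$$

Integration against $(2/\pi)\sin^2\alpha\,d\alpha$ on $[0,\pi]$ gives, at fixed $d$,

$$\overline{\rho_x}=\overline{\rho_x^2}=1-d^2,\qquad\overline{\rho_x^3}=1.\tag{10}$$

Since $\langle\rho_x^3\rangle=1$ for every $z<1$ and $|\det S_{IJ}|\le1$, our three observables are uniformly integrable. Their averages therefore converge.

In a classical configuration, $\det S_{IJ}$ tends to $1$ if the paths lead $J$ onto $I$, and it is $0$ otherwise. On an open path $d=0$ and $\rho_x=1$. On a loop of length $\ell$ we have $d=z^\ell$, so $\rho_x\to0$ in mean square by (10). This proves (3), together with

$$\langle\det S_{IJ}\rangle=\mathbf P(J\to I),\qquad\langle\rho_x\det S_{IJ}\rangle=\mathbf P(o_x=1,\ J\to I).\tag{11}$$

Finally, let $\epsilon$ be a direct sum of matrices $i\sigma_y$, one for each channel, so that $\mathbf t^\dagger=\epsilon^{-1}\mathbf t^T\epsilon$. The polynomial $\mathrm{Pf}(\epsilon+u\,\mathbf t^T\epsilon\,\mathbf t)$ equals $1$ at $u=0$, and its square is $\det(1+u\,\mathbf t^\dagger\mathbf t)$. It is therefore $\prod_n(1+uT_n)$.

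We expand this Pfaffian in $u$ and use the minor summation formula $\mathrm{Pf}(Y^T\epsilon Y)=\sum_H\mathrm{Pf}(\epsilon_{HH})\det Y_H$, where $Y_H$ is the square submatrix with row set $H$. A principal Pfaffian of $\epsilon$ is $1$ if its index set consists of whole spin pairs, and $0$ otherwise. Hence

$$\prod_n(1+uT_n)=\sum_{|I|=|J|}u^{|J|}\det S_{IJ},$$

with $J$ in the source and $I$ in the drain. Exactly $\binom Nk$ such pairs with $|J|=k$ satisfy $J\to I$. Summing (11) gives (1) and (2).

Equation (1) constrains the whole of $p(g)$. Given the disorder, toss independent coins with success probabilities $T_n$. The number of successes has conditional mean $g$, and by (1) its overall distribution is that of $N$. Jensen's inequality and the law of total variance then give

$$\langle F(g)\rangle\le\mathbf E\,F(N)\quad\text{for every convex }F,\tag{12}$$

$$\mathrm{var}\,g+\Big\langle\sum_nT_n(1-T_n)\Big\rangle=\mathrm{var}\,N.\tag{13}$$

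The classical variance is thus shared between conductance fluctuations and shot noise, in any dimension.

Consider first the 2d sample away from the mobility edge, at a fixed aspect ratio. Subcritical connections decay exponentially [16]. Hence, up to exponentially small probability, $N=0$ for $q<1/2$ and $N=1$ for $q>1/2$. Since $N\le W$, Eq. (12) shows that $p(g)$ collapses onto $g=0$ and $g=1$ respectively.

From now on $q=1/2$. We use four facts about critical bond percolation. The first three are in Ref. [16].

- Increasing functions of the bonds are positively correlated (Harris).
- The probability that increasing events occur on disjoint sets of bonds is at most the product of their probabilities (BK).
- Rectangles of bounded aspect ratio have open crossings, and dual crossings, with probability bounded below (RSW).
- In a half-plane, an open path joins concentric boxes of radii $r<r'$, centred on the boundary, with probability between two constant multiples of $(r/r')^{1/3}$ [17].

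Let $\mathcal C$ be the event $N\ge1$ and put $h=\mathbf P(\mathcal C)$. RSW gives $ce^{-CL/W}\le h\le e^{-cL/W}$, so in particular $1-h\ge c$. BK gives $\mathbf P(N\ge k)\le h^k$. Therefore

$$h\le\langle g\rangle\le Ch,\qquad\mathrm{var}\,g\le\mathbf EN^2\le Ch,\tag{14}$$

which proves the upper bound in (4).

For the tail we need Aizenman's estimate $\mathbf P(N\ge k)\le Ce^{-ck^2}$ [18], whose proof for our rectangles is short. If $N\ge k$, then $k\le W$ and every vertical strip of width $w$ has $k$ disjoint crossings. Divide the left side of a strip into $b=\lceil W/w\rceil$ intervals of at most $w$ sites. By RSW, a given interval is connected to the opposite side with probability at most a universal $\lambda<1$. By BK, $k$ disjoint crossings have probability at most $\binom{k+b-1}{k}\lambda^k$.

For a sufficiently small constant $\delta>0$, this is at most $\lambda^{k/2}$ whenever $b\le2\delta k$. That condition holds if $k\ge1/\delta$ and $w=\lceil W/(\delta k)\rceil$. The sample contains at least $\lfloor\delta k/(2A)\rfloor$ independent strips of this width, and the estimate follows. Equation (12) now yields

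$$\mathrm{Prob}(g\ge s)\le\langle(g-s+1)_+\rangle\le\mathbf E(N-s+1)_+\le Ce^{-cs^2},$$

which is (5).

The same inequality controls the drop at $g=1$:

$$\langle(g-1)_+\rangle\le\mathbf E(N-1)_+=\langle g\rangle-h.\tag{15}$$

For $L=W$, duality gives $h=1/2$ at every size. Cardy's field-theoretic formula [12] gives $\langle g\rangle\approx0.5066$ for a large square, in our units. If that value is accepted, the mean excess of $g$ over $1$ is below $0.007$. None of our proofs relies on it.

We turn to the lower bound in (4). For a non-contact site $x$ of the bottom row, let $x$ also denote the wall link passing below it. This link lies on the outer boundary of the cluster of $x$, so $o_x=1$ exactly when the site is connected to a contact site. The key inequality is

$$\mathrm{cov}(N,o_x)\ge h\,\mathbf P(x\leftrightarrow\text{top row},\ o_x=0).\tag{16}$$

The Harris inequality does not apply directly, since opening a bond can merge two crossing clusters and so lower $N$. We treat $N-1_{\mathcal C}$ and $1_{\mathcal C}$ separately.

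For a self-avoiding left–right path $\gamma$, let $N_\gamma$ count the crossing clusters whose sites all lie strictly above $\gamma$. It depends only on the bonds with an endpoint strictly above $\gamma$. Let $\Gamma$ be the lowest open crossing. The event $\Gamma=\gamma$ depends only on the other bonds, and on this event $N-1=N_\gamma$. On this event $o_x$ is also determined by the other bonds, because a path from $x$ may be stopped as soon as it meets $\gamma$ or a contact site.

Define $\mu=\mathbf EN_\gamma$ when $\Gamma=\gamma$, and $\mu=0$ when there is no crossing. By independence,

$$\mathrm{cov}(N-1_{\mathcal C},o_x)=\mathrm{cov}(\mu,o_x).$$

Opening a bond can only lower $\Gamma$, and lowering $\gamma$ can only increase $N_\gamma$. Thus $\mu$ is increasing. So is $o_x$, and the covariance is nonnegative by Harris.

For $1_{\mathcal C}$ we condition instead on the *highest* open crossing being $\gamma$. Then $o_x=1$ exactly when $x$ is connected to $\gamma$ or to a contact site. The latter event depends only on bonds with an endpoint strictly below $\gamma$, so it is independent of the conditioning. It contains both $\{o_x=1\}$ and $\{x\leftrightarrow\text{top row}\}$. Summing over $\gamma$ gives

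$$\mathbf E[1_{\mathcal C}\,o_x]\ge h\,\big[\mathbf P(o_x=1)+\mathbf P(x\leftrightarrow\text{top row},\ o_x=0)\big],$$

which completes the proof of (16).

Now put $a=\lfloor\min(L,W)/20\rfloor$ and $m=\lfloor L/2\rfloor$, so that $a\le W\le Ca$. Let $X$ consist of the $a$ bottom sites with $m\le i<m+a$, and set

$$\Phi=\sum_{x\in X}o_x,\qquad\Psi=\sum_{x\in X}\rho_x.$$

By (1)–(3), $\mathrm{cov}(g,\Psi)=\mathrm{cov}(N,\Phi)$ and $\langle\Psi^2\rangle=\mathbf E\Phi^2$. The Cauchy–Schwarz inequality gives

$$\mathrm{var}\,g\ge\frac{\mathrm{cov}(N,\Phi)^2}{\mathbf E\Phi^2}.\tag{17}$$

The right side is purely classical.

To bound the numerator, take $x\in X$ and require three things:

- an open path from $x$ to distance $a$;
- an open half-circuit around $x$ between radii $a/2$ and $a$;
- an open bottom–top crossing within horizontal distance $a/4$ of $x$.

Together they join $x$ to the top row inside the columns $[m-a,m+2a]$. By Harris, RSW and the half-plane estimate, their joint probability is at least $ca^{-1/3}$. Independently, with probability at least $c$, dual bottom–top crossings occur in the columns $[m-4a,m-3a]$ and $[m+4a,m+5a]$. These force $o_x=0$. Summing (16) over $X$ gives

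$$\mathrm{cov}(N,\Phi)\ge c\,h\,a^{2/3}.\tag{18}$$

To bound the denominator, let $x,y\in X$ be a distance $r$ apart, with $o_x=o_y=1$. Then the following occur on disjoint, fixed sets of bonds:

- open paths from $x$ and from $y$ to distance $\lfloor r/3\rfloor$;
- an open path from radius $2r$ to radius $2a$ around $x$;
- a left–right crossing of the columns $[0,m-3a]$ or of the columns $[m+3a,L]$.

Let $h'$ be the crossing probability of the block $[0,m-3a]$. The other block is at least as long, so the last event has probability at most $2h'$.

Two blocks of length $m-3a$, one at each end of the sample, leave a gap of at most $6a+1$ columns. Their crossings can be joined by a vertical crossing of the innermost $a$ columns of each block, and a horizontal crossing of these columns and the gap. Harris and RSW then give $h\ge c\,h'^2$. Hence

$$\mathbf E[o_xo_y]\le C\,(1+r)^{-2/3}\Big(\frac{1+r}{a}\Big)^{1/3}h^{1/2}.$$

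Summing over $x$ and $y$,

$$\mathbf E\Phi^2\le C\,h^{1/2}a^{4/3}.\tag{19}$$

The powers of $a$ cancel when (18) and (19) are inserted in (17), leaving $\mathrm{var}\,g\ge c\,h^{3/2}$. With (14), this completes the proof of (4).

The asymmetry follows from this bound. Since $g\ge0$, Cauchy–Schwarz gives $\langle g^3\rangle\ge\langle g^2\rangle^2/\langle g\rangle$. The left side of (6) is therefore at least $\kappa-1/\kappa$, where $\kappa=\sqrt{\mathrm{var}\,g}/\langle g\rangle$. By (4) and (14), $\kappa\ge c\,h^{-1/4}\ge c\,e^{cL/W}$, which proves (6).

These results also give an exact form of model independence. The right sides of (1)–(3) are affine in each $\sin^2\theta_v$. We may therefore give the nodes independent random angles, with any distributions for which $\sin^2\theta_v$ has mean $1/2$. This leaves the averaged counting statistics unchanged at every size, and (4)–(6) hold with the same constants. For example, every such square sample obeys

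$$\Big\langle\prod_n(1-T_n)\Big\rangle=\frac12.$$

For other aspect ratios this average equals $1-h$. Its large-size limit is then given by Cardy's crossing formula, whose proof on the square lattice has recently been announced [19].

In conclusion, the conductance at the spin quantum Hall mobility edge is not self-averaging. By (5), every sequence of growing samples of a fixed shape has a subsequence along which $p(g)$ and all its moments converge. Every such limit has positive variance. Its tail decays too fast to be log-normal, a power law or an exponential, so the tails proposed in Refs. [5,6] cannot hold at all mobility edges. Its skewness grows without bound with the aspect ratio. We have not shown that the limit is unique or that it has a density. The lower bound on the variance uses reflecting walls, and the method does not extend to the orthogonal and unitary models simulated in Ref. [1].

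---

[1] M. Rühländer and C. M. Soukoulis, arXiv:cond-mat/0010496.

[2] K. Slevin and T. Ohtsuki, Phys. Rev. Lett. **78**, 4083 (1997); K. Slevin, T. Ohtsuki and T. Kawarabayashi, Phys. Rev. Lett. **84**, 3915 (2000).

[3] P. Markoš, arXiv:cond-mat/0609580. This review also argues, from numerical eigenvalue statistics, for a tail that decays faster than exponentially.

[4] K. A. Muttalib and P. Wölfle, Phys. Rev. Lett. **83**, 3013 (1999); K. A. Muttalib, P. Wölfle and V. A. Gopar, Ann. Phys. **308**, 156 (2003).

[5] B. Shapiro, Phys. Rev. Lett. **65**, 1510 (1990).

[6] I. M. Suslov, arXiv:1611.02522.

[7] V. Kagalovsky, B. Horovitz, Y. Avishai and J. T. Chalker, Phys. Rev. Lett. **82**, 3516 (1999).

[8] I. A. Gruzberg, A. W. W. Ludwig and N. Read, Phys. Rev. Lett. **82**, 4524 (1999).

[9] E. J. Beamond, J. Cardy and J. T. Chalker, Phys. Rev. B **65**, 214301 (2002); J. Cardy, Commun. Math. Phys. **258**, 87 (2005).

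[10] A. D. Mirlin, F. Evers and A. Mildenberger, J. Phys. A **36**, 3255 (2003).

[11] J. F. Karcher, I. A. Gruzberg and A. D. Mirlin, arXiv:2203.12617.

[12] J. Cardy, Phys. Rev. Lett. **84**, 3507 (2000).

[13] J. Cardy, arXiv:1004.3198, Sec. 3.

[14] L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993).

[15] A. Nahum, P. Serna, A. M. Somoza and M. Ortuño, arXiv:1303.2342.

[16] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[17] Y. Ikhlef and A. Ponsaing, J. Stat. Phys. **149**, 10 (2012); W. Zhou, arXiv:2609.18421, Theorem 1, which repairs a step in their argument.

[18] M. Aizenman, Nucl. Phys. B **485**, 551 (1997).

[19] OpenAI, *Square-lattice FK interfaces and nested loops for $1\le q<4$*, preprint (2026), github.com/openai/math.
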